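\documentclass{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\gen}{\operatorname{gen}}
\newcommand{\spn}{\operatorname{spn}}

\begin{document}

\title{Exceptions of sums of generalized octagonal numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_8(x)=3x^2-2x$. A positive integer that is not a value of the sum $a_1P_8(x_1)+\cdots+a_kP_8(x_k)$ at integer arguments is called an {\it exception} of this sum. Ju and Oh proved that the first exception, if there is one, is at most $60$. We prove that for every sufficiently large $j$, the $j$-th exception is at most $(4^{j+2}-22)/3$, whatever the rank and the coefficients, and that this bound is attained. For sums with infinitely many exceptions, the same bound holds and is optimal for every $j\ge1$. We also determine all sums that have only finitely many exceptions.
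\end{abstract}

\maketitle

\section{Introduction}

Among the descendants of Lagrange's four square theorem, the ``15-theorem'' of Conway and Schneeberger is the model of a finiteness theorem: the least positive integer missed by a positive definite classically integral quadratic form, if there is one, is at most $15$ (see \cite{b}). The later missed integers are less well understood. Barowsky et al.\ \cite{bar} studied the forms that miss at most two integers, and Chan and Oh \cite{co} showed that only finitely many sets of a given size occur as the set of missed integers. The forms that miss finitely many integers were studied by Kloosterman \cite{kl} and by Bochnak and Oh \cite{bo}.

The values of $P_8(x)=3x^2-2x$ at integers $x$, namely $0,1,5,8,16,21,\dots$, are the {\it generalized octagonal numbers}. For a vector $\ba=(a_1,\dots,a_k)$ of positive integers, normally listed in nondecreasing order, put
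$$
\Phi_{\ba}(x_1,\dots,x_k)=a_1P_8(x_1)+\cdots+a_kP_8(x_k).
$$
A positive integer not represented by $\Phi_\ba$ over $\z$ is an {\it exception} of $\Phi_\ba$ (or of $\ba$), and $e_j=e_j(\ba)$ denotes the $j$-th smallest exception. The sum is {\it universal} if it has no exception, and {\it almost universal} if it has finitely many.

Sun \cite{sun} proved that $\Phi_{1,1,1,1}$ and $34$ other quaternary sums, among them $\Phi_{1,1,2,2}$, are universal. Ju and Oh \cite{jo} settled the five remaining candidates, among them $\Phi_{1,2,3,6}$. They also proved the octagonal theorem of sixty: a sum representing
$$
1,\ 2,\ 3,\ 4,\ 6,\ 7,\ 9,\ 12,\ 13,\ 14,\ 18\ \text{ and }\ 60
$$
is universal. They later extended this to mixed sums of squares and octagonal numbers \cite{jo2}, and Kim and Park \cite{kp} bounded the first exception of a sum of generalized $m$-gonal numbers linearly in $m$. The earlier works closest to ours allow a prescribed set of exceptions. Ju and Kim \cite{jk} gave a criterion for the exceptions of $\Phi_\ba$ to be exactly $1,2,\dots,n-1$, and Ju \cite{ju} treated sums of triangular numbers with one exception. For almost universal ternary sums of polygonal numbers, see \cite{hk} and \cite{mm}.

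Here we allow any number of exceptions, in any position. Let $\gamma(j)$ be the supremum of $e_j(\ba)$ over all sums having at least $j$ exceptions. Thus a sum has fewer than $j$ exceptions as soon as it has fewer than $j$ exceptions up to $\gamma(j)$, and the result of Ju and Oh gives $\gamma(1)=60$. Put
$$
g_j=\frac{4^{j+2}-22}{3},\qquad\text{so that}\quad (g_1,g_2,g_3,g_4,g_5,\dots)=(14,78,334,1358,5454,\dots).
$$
Our main result, Theorem \ref{main}, is that
$$
\gamma(j)=g_j\quad\text{for all } j\ge j_0,
$$
where $j_0$ is an absolute constant, and that every extremal sum begins with the coefficients $1,1,2,18$.

In Section 2 we determine all almost universal sums, and we show that the exceptions of $\Phi_{1,1,2,18}$ are exactly the $g_j$. In Section 3 we prove that $e_j\le g_j$ for {\it every} $j\ge1$ when the sum is not almost universal. The main result is proved in Section 4. We have not computed $j_0$, and the exact value of $\gamma(j)$ for $2\le j<j_0$ is left open (see Remark \ref{open}).

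We write $\langle a_1,\dots,a_k\rangle$ for a diagonal quadratic form and $v_p$ for the $p$-adic valuation. The number of representations of $N$ by a form $h$ is $r(N,h)$, and its weighted means over the genus and the spinor genus are $r(N,\gen h)$ and $r(N,\spn h)$. Implied constants are absolute, or depend only on $\varepsilon$. For the standard facts on quadratic forms used below we refer to \cite{ki} and \cite{om}.

\section{Almost universal sums of generalized octagonal numbers}

Every exception of $\ba$ is an exception of $(a_1,\dots,a_i)$, and the two sums have the same exceptions below $a_{i+1}$. We use this without further comment.

Put $s=a_1+\cdots+a_k$ and $f=\langle a_1,\dots,a_k\rangle$. Call a positive integer $N$ {\it eligible} if $N\equiv s\pmod 3$. An eligible $N$ is {\it good} if $N=f(y)$ for some $y\in\z^k$ with $3\nmid y_1\cdots y_k$, and {\it bad} otherwise. Since $3P_8(x)+1=(3x-1)^2$, we have:
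\begin{itemize}
\item an integer $n\ge0$ is an exception if and only if $3n+s$ is bad;
\item $s$ is good, and every eligible $N<s$ is bad;
\item if $N$ is good and $3\nmid w$, then $Nw^2$ is good.
\end{itemize}

We call $\ba$ {\it locally universal} if $\Phi_\ba$ represents every residue class to every modulus. As $P_8$ permutes $\z_3$, this means that some $a_i$ is prime to $3$ and that $f$ represents all of $\z_p$ for every prime $p\ne3$. For such an $\ba$, a prime $p\neq3$ is {\it critical} if $k=4$ and $f$ is anisotropic over $\q_p$. Finally, $\ba$ is {\it special} if it is locally universal and arises from
\begin{equation}\label{three}
(1,1,1,1),\quad (1,1,2,2)\quad\text{or}\quad(1,2,3,6)
\end{equation}
by multiplying some (possibly none) of the coefficients by $4$.

\begin{thm}\label{almost}
The sum $\Phi_\ba$ is almost universal if and only if $\ba$ is special, or $\ba$ is locally universal and has no critical prime.
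\end{thm}

The proof rests on five lemmas, which we state with the uniformity needed later. Put $\lambda_2=6$, $\lambda_3=9$, $\lambda_4=15$, and $\lambda_j=4j+3$ for $j\ge5$.

\begin{lem}\label{binary}
If $k\le2$, then $\Phi_\ba$ misses at least two residue classes modulo $8$, and $e_j\le\lambda_j$ for all $j\ge2$.
\end{lem}

\begin{proof}
We may take $k=2$. The values of $P_8$ are $0,1$ modulo $4$ and $0,1,5$ modulo $8$. If $\Phi_\ba$ meets all classes modulo $4$, then one coefficient is $2$ modulo $4$. The corresponding term takes only two values modulo $8$, so $\Phi_\ba$ takes at most six. This proves the first assertion. Since $0$ is represented, it gives $e_j\le8\lceil j/2\rceil-1$, which suffices for $j\ge4$.

For $\ba=(1,1)$, $(1,2)$, $(1,3)$ and $(1,4)$, the triple $(e_1,e_2,e_3)$ is $(3,4,7)$, $(4,6,9)$, $(2,6,7)$ and $(2,3,6)$, respectively. If $a_1=1$ and $a_2\ge5$, it is $(2,3,4)$. If $a_1\ge2$, then no integer in $[1,6]$ other than $a_1,a_2,a_1+a_2$ is represented.
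\end{proof}

\begin{lem}\label{error}
Let $h$ be a positive diagonal integral form of rank $m\in\{3,4\}$ whose level divides $M$. If $m=3$, assume that its genus consists of one spinor genus. Then, for all $N\ge1$,
$$
r(N,h)-r(N,\gen h)\ll M^{O(1)}N^{m/2-1-1/40}.
$$
\end{lem}

\begin{proof}
For $m=3$, this follows from the theorem of Blomer \cite{bl} that
$$
r(N,h)-r(N,\spn h)\ll_\varepsilon M^AN^{1/2-1/28+\varepsilon}
$$
for all $N\ge 1$, with an absolute constant $A$.

For $m=4$, the differences are the Fourier coefficients of a cusp form $F$ of weight $2$ on $\Gamma_0(M)$ with a character. By the main theorem of \cite{sy}, they are $\ll_\varepsilon \langle F,F\rangle^{1/2}M^{O(1)}N^{1/2+\varepsilon}$, where $\langle\ ,\ \rangle$ is the Petersson product. It therefore suffices to bound the $\Gamma_0(M)$-invariant function $y|F(x+iy)|$ by $O(M^{O(1)})$.

By sphere packing, a positive integral quaternary form represents $N$ at most $(2\sqrt N+1)^4$ times. Hence $F(x+iy)\ll y^{-3}$. Each coset in $\Gamma_0(M)\backslash SL_2(\z)$ contains a matrix $\sigma$ whose bottom entries have absolute value at most $M$. The function $F|\sigma$ has period $M$ and vanishes at $\infty$. On the segment $z=x+i/2$, $0\le x\le M$, we have $\operatorname{Im}\sigma z\gg M^{-4}$, and so $(F|\sigma)(z)\ll M^{12}$. Schwarz's lemma in the variable $e^{2\pi iz/M}$ now gives, for $y\ge1/2$,
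$$
y\,|(F|\sigma)(x+iy)|\ll M^{12}ye^{-2\pi y/M}\ll M^{13}.
$$
As the region $y\ge1/2$ contains a fundamental domain for $SL_2(\z)$, we are done.
\end{proof}

\begin{lem}\label{large}
There is an absolute constant $C$ such that the following holds with $B(s)=\exp(C\log^2s)$. If $\ba$ is locally universal, $N>B(s)$ is eligible, and $p^4\nmid N$ for every critical prime $p$, then $N$ is good.
\end{lem}

\begin{proof}
We have $k\ge3$ by Lemma \ref{binary}. Reorder the coefficients so that $3\nmid a_1$. Put $m=\min(k,4)$, $h=\langle a_1,\dots,a_m\rangle$ and $D=a_1\cdots a_m$. Let $T$ be the set of primes $p\ne3$ dividing $2D$, so that $|T|\ll\log s$. We use Hensel's lemma in this form: if $v_p(2a_ly_l)\le u$ and $f(y)\equiv N\pmod{p^{2u+1}}$, then $y_l$ can be altered in $\z_p$, keeping its valuation, so that $f(y)=N$.

{\it Step 1: local solutions.} Let $p\in T$ and $w=w_p=\max_i v_p(2a_i)$, so that $p^{w+1}\le2s^2$. We claim that there are $y\in\z_p^k$ and $l\le m$ with
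\begin{equation}\label{local}
f(y)=N,\qquad v_p(2a_ly_l)\le5w+3.
\end{equation}
If $v_p(N)\le2w+3$, then any solution has a coordinate with $v_p(y_l)\le w+1$. Otherwise $p$ is not critical, so $f$ is isotropic over $\q_p$. (For $k\ge5$ this is automatic, and for $k=3$ it holds because $f$ represents $-D$.) Hensel's lemma at a primitive zero of $f$ then gives a solution in which some $y_l$ is a unit. In both cases $v_p(2a_ly_l)\le2w+1$. If $l>m$, we add $p^{4w+3}$ to $y_1$ if necessary, so that $v_p(y_1)\le4w+3$, and restore the equation by altering $y_l$. Then \eqref{local} holds with the index $1$.

{\it Step 2: reduction to rank $m$.} For each $i>m$, choose a positive integer $z_i\le3\prod_{p\in T}p^{10w_p+7}$ that is $1$ modulo $3$ and, for every $p\in T$, is congruent modulo $p^{10w_p+7}$ to the $i$-th coordinate of the solution \eqref{local}. Put
$$
N'=N-\sum_{i>m}a_iz_i^2.
$$
The subtracted sum is at most $\exp(O(\log^2s))$, so $N'\ge N/2$ if $C$ is large. The integer $N'$ is eligible for $(a_1,\dots,a_m)$. By Hensel's lemma, for each $p\in T$ the equation $h(y)=N'$ has a solution over $\z_p$ with $v_p(2a_ly_l)\le5w_p+3$ for some $l$. It suffices to show that the number $R$ of its integer solutions with $3\nmid y_1\cdots y_m$ is positive.

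{\it Step 3: the error term.} For $I\subseteq\{1,\dots,m\}$, let $h_I$ be obtained from $h$ by replacing $a_i$ with $9a_i$ for $i\in I$. Its level divides $36D$, and
$$
R=\sum_I(-1)^{|I|}r(N',h_I).
$$
Suppose that $m=3$, so that $h=f$, and let $K$ be the lattice of $h_I$. By \cite[102:7]{om}, the number of proper spinor genera in its genus is the index of $G=\q^+\prod_p\theta(O^+(K_p))$ in the group $\q^+\prod_p\z_p^\times$ of finite id\`eles, where $\theta$ is the spinor norm. For $p\ne3$, the lattice $K_p$ represents all of $\z_p$, and it is preserved by the symmetry in any vector whose norm is a unit or $2$. Hence $\theta(O^+(K_p))$ contains $\z_p^\times$ and $2$. As $G$ contains the principal id\`ele $2$, it contains the id\`ele that is $2$ at the prime $3$ and $1$ elsewhere. Since $2$ and the squares generate $\z_3^\times$, the index is $1$.

Thus Lemma \ref{error} applies for both values of $m$, and
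\begin{equation}\label{asym}
R=\sum_I(-1)^{|I|}r(N',\gen h_I)+O\bigl(s^{O(1)}(N')^{m/2-1-1/40}\bigr).
\end{equation}

{\it Step 4: the main term.} Let
$$
\beta_p(h)=\lim_{t\to\infty}p^{-t(m-1)}\#\{y \bmod p^t: h(y)\equiv N' \ (\mathrm{mod}\ p^t)\}.
$$
By Siegel's formula, with a constant $c_m>0$,
$$
r(N',\gen h_I)=c_m3^{-|I|}D^{-1/2}(N')^{m/2-1}\prod_p\beta_p(h_I).
$$
Here $\beta_p(h_I)=\beta_p(h)$ for $p\ne3$, while $3^{-|I|}\beta_3(h_I)$ is the $3$-adic density of the solutions of $h(y)=N'$ with $3\mid y_i$ for all $i\in I$. The alternating sum of these densities is the density of the solutions in units. It equals $2^m3^{1-m}$, because every vector $(\pm1,\dots,\pm1)$ is a nonsingular solution modulo $3$. So the main term in \eqref{asym} is
$$
c_m2^m3^{1-m}D^{-1/2}(N')^{m/2-1}\prod_{p\ne3}\beta_p(h).
$$

For $p\in T$, Hensel's lemma gives $\beta_p(h)\ge p^{-3(10w_p+7)}\ge s^{-O(1)}$. For $p\nmid6D$, we count the nonzero solutions modulo $p$. If $p\mid N'$, this gives $\beta_p(h)\ge1-1/p$. If $p\nmid N'$, it gives $\beta_p(h)\ge1-p^{-2}$ for $m=4$, and $\beta_p(h)=1+\chi(p)/p$ for $m=3$, where $\chi$ is the character of $\q(\sqrt{-DN'})$. By Siegel's theorem,
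\begin{equation}\label{siegel}
L(1,\chi)\gg_\varepsilon(DN')^{-\varepsilon}.
\end{equation}
Hence the main term is at least $\exp(-O(\log^2s))(N')^{m/2-1-1/80}$. Comparing this with \eqref{asym}, we get $R>0$ if $C$ is large enough.
\end{proof}

As in the classical case of quaternary quadratic forms (see \cite{kl} and \cite{bo}), a critical prime can produce geometric progressions of bad integers.

\begin{lem}\label{odd}
Suppose that $p\ge5$ is critical. Then exactly two coefficients are prime to $p$, and $s\ge\max(16,2p+2)$. If $N$ is bad, then so is $p^2N$.
\end{lem}

\begin{proof}
At most two coefficients are prime to $p$, as $f$ is anisotropic, and at least two are, as $f$ represents all units of $\z_p$. Call them $a,b$. Then $ax^2+by^2$ is anisotropic modulo $p$, so it is divisible by $p^2$ whenever it is divisible by $p$. Since $f$ represents all of $p\z_p^\times$, the other coefficients are $pc,pd$ with $p\nmid cd$. The form $\langle c,d\rangle$ is also anisotropic modulo $p$. Thus $p^2\mid f(y)$ forces $y\equiv0\pmod p$, which proves the last assertion. Clearly $s\ge2p+2$. If $p=5$, then $\langle1,1\rangle$ is isotropic modulo $p$, so $s\ge3+5\cdot3$.
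\end{proof}

A {\it chain} is a set $\{4^iN_0:i\ge0\}$ with $4\nmid N_0$ that consists of bad integers.

\begin{lem}\label{two}
Suppose that $2$ is critical.
\begin{enumerate}
\item[(i)] Every bad integer divisible by $16$ lies in a chain.
\item[(ii)] If $\ba$ is special, then no bad integer is divisible by $16$.
\item[(iii)] If $\ba$ is not special, then there is a chain whose least element is less than $s$. For $\ba=(1,1,1,9)$, the integer $24$ lies in a chain.
\end{enumerate}
\end{lem}

\begin{proof}
An anisotropic ternary form over $\z_2$ misses a square class, and hence a residue class modulo $16$. As $f$ is universal over $\z_2$, no $a_i$ is divisible by $16$. Let $\ba'$ be obtained from $\ba$ by dividing by $4$ each coefficient that is a multiple of $4$, and define $f'$ and $s'$ accordingly. Then $v_2(a_i')\le1$ and $s'\equiv s\pmod3$. Doubling suitable variables shows that
\begin{equation}\label{double}
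N\text{ is good for }\ba\ \Longrightarrow\ N\text{ is good for }\ba'\ \Longrightarrow\ 4N\text{ is good for }\ba.
\end{equation}
If $16\mid f'(y)$ and some $y_i$ is odd, then $y_i^2-f'(y)/a_i'\equiv1\pmod8$ is a nonzero square in $\z_2$, which makes $f'$ isotropic. So $16\mid f'(y)$ forces all $y_i$ to be even. Consequently,
\begin{equation}\label{seed}
\text{if $4\mid N$ and $N$ is bad for $\ba'$, then $N$ lies in a chain of $\ba$.}
\end{equation}
If $16\mid N$ and $N$ is bad for $\ba$, then $N/4$ is bad for $\ba'$ by \eqref{double}. This and \eqref{seed} give (i).

The three sums \eqref{three} are universal by \cite{sun} and \cite{jo}. Their sets of bad integers are therefore $\{1\}$, $\{3\}$ and $\{3,6,9\}$. These contain no multiple of $4$, which gives (ii).

For (iii), let $N_1$ be the eligible integer among $4,8,12$. If $N_1$ is bad for $\ba'$, then \eqref{seed} gives a chain with least element at most $3$. Otherwise $s'\le N_1$. The determinant of the anisotropic form $f'$ is a square in $\q_2$, so an even number of the $a'_i$ are even. Thus $s'$ is even, and $s'\in\{4,6,8,12\}$. The primitive quadruples with such a sum, with no entry divisible by $4$, and with product a square in $\q_2$, are those in \eqref{three} and
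$$
(1,1,3,3),\quad(1,1,1,9),\quad(1,1,5,5).
$$
The first of these is isotropic over $\q_2$. The other two have the exception $4$, so $24$ is bad for them. By \eqref{seed}, it lies in a chain, whose least element is $6<s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Local universality is clearly necessary, so assume it. If there is no critical prime, then every bad integer is at most $B(s)$ by Lemma \ref{large}. The same holds for special $\ba$ by Lemmas \ref{large} and \ref{two}(ii), since no odd prime is then critical. In the remaining case, Lemma \ref{odd} (applied to an eligible $N\le3$) or Lemma \ref{two}(iii) gives infinitely many bad integers.
\end{proof}

The next sum will turn out to be extremal.

\begin{thm}\label{example}
The exceptions of $\Phi_{1,1,2,18}$ are exactly $g_1,g_2,g_3,\dots$.
\end{thm}

\begin{proof}
We use a lemma of Jones \cite[Theorem 9]{jones}, in the way it is used in \cite{jo}: a positive multiple of $3$ of the form $y^2+2z^2$ has such a representation with $3\nmid yz$.

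We first show that an integer $M>1$ with $M\equiv1\pmod3$ is good for $(1,1,2)$ unless it has the form $2^{2u+1}(8v+7)$. The form $\langle1,1,2\rangle$ has class number one, and it represents all positive integers not of this shape. Write $M=x^2+y^2+2z^2$. If $3\nmid z$, then $3\nmid xy$. If $3\mid z$, we may assume that $3\nmid x$ and $3\mid y$, and Jones's lemma applies unless $y=z=0$. In that case $M$ is a square, and it suffices to treat $M=p^2$ for a prime $p\ne3$. We have $4=1+1+2$. If $p\ge5$, then $p^2$ is primitively represented everywhere locally, hence over $\z$, and a primitive solution does not have $y=z=0$.

Now let $\ba=(1,1,2,18)$, so that $s=22$, and let $N\ge22$ be eligible with $16\nmid N$. Then $N$ is good if $N-18$ is good for $(1,1,2)$. Otherwise $N-18=2^{2u+1}(8v+7)$, where $u\ge1$ because $16\nmid N$. Then $N\ge74$ and $N-18\cdot2^2\equiv2\pmod8$, so $N$ is again good.

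The form $f$ is rationally equivalent to $\langle1,1,1,1\rangle$, and hence anisotropic over $\q_2$. As in the proof of Lemma \ref{two}, a multiple $N$ of $16$ is good if and only if $N/4$ is good. By the previous paragraph, the only bad integer divisible by $4$ but not by $16$ is $4$. So the bad integers greater than $22$ are exactly the numbers $4^{j+2}=3g_j+22$ with $j\ge1$.
\end{proof}

\section{Sums with infinitely many exceptions}

\begin{thm}\label{infinite}
If $\Phi_\ba$ is not almost universal, then $e_j(\ba)\le g_j$ for every $j\ge1$. For each $j\ge2$, equality holds if and only if $\ba=(1,1,2,18)$.
\end{thm}

In particular, a sum is almost universal if and only if, for some $j\ge1$, it has fewer than $j$ exceptions up to $g_j$. By Theorem \ref{example}, none of the numbers $g_j$ in this criterion can be lowered. We treat the three possible obstructions in three lemmas.

\begin{lem}\label{obstruct}
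If $\ba$ is not locally universal, then $e_2<32$ and $e_j<25j^2$ for all $j\ge2$. If $f$ is not universal over $\z_2$, then $e_j<16j$ for all $j\ge1$.
\end{lem}

\begin{proof}
If $3$ divides all the coefficients, then $e_j\le2j$. Otherwise $f$ is not universal over $\z_p$ for some $p\ne3$, and it misses all elements $uw^2$ with $w\in\z_p^\times$, for some $u\in\z_p$ with $v_p(u)\le1$. If $p=2$, then $f$, and hence $\Phi_\ba$, misses a class modulo $16$. This gives $e_j<16j$.

Let $p\ge5$. At most two coefficients are prime to $p$, so at most two are less than $p$. If $p>\lambda_j$, then $e_j\le\lambda_j$ by Lemma \ref{binary}. Suppose that $p\le\lambda_j$. Since $\Phi_\ba$ misses at least $(p-1)/2$ classes modulo $p^2$,
$$
e_j<p^2\Bigl\lceil\frac{2j}{p-1}\Bigr\rceil\le\max(p^2,5jp).
$$
If $j=2$, then $p=5$ and the first inequality gives $e_2<25$. If $j\ge3$, then $p\le5j$ and so $e_j<25j^2$.
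\end{proof}

\begin{lem}\label{oddcount}
If a prime $p\ge5$ is critical, then $e_j<g_j$ and $e_j<3^js^3$ for all $j\ge2$.
\end{lem}

\begin{proof}
Put $r=\lfloor8s/25\rfloor$. By Lemma \ref{odd}, $r\ge5$ and $p<s/2<25(r+1)/16$, whence $p^2\le3^r$. For $1\le l\le r$, choose $n_l$ with $(l-1)p^2\le n_l<lp^2$ such that $p^2$ divides $N_l=3n_l+s$. Then $N_l/p^2<3r+s/25\le s$, so $N_l/p^2$ is bad. By Lemma \ref{odd}, all the integers $p^{2i}N_l$ with $i\ge0$ are bad. They are distinct, because $s\le N_l<p^2s$. Hence
\begin{equation}\label{families}
e_j<jp^2\quad\text{if } j\le r,\qquad\quad 3e_j<p^{2i+2}s\quad\text{if } ir<j\le(i+1)r.
\end{equation}
The second inequality gives $e_j<3^{ir}p^2s<3^js^3$.

Let $2\le j\le r$. If $p>\lambda_j$, then $e_j\le\lambda_j<g_j$ by Lemmas \ref{binary} and \ref{odd}. Otherwise $jp^2$ is at most $50$, $147$, $676$ for $j=2,3,4$, respectively, and at most $j(4j+3)^2$ for $j\ge5$. In each case it is less than $g_j$.

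To treat $j>r$, note that $p^4s\le4^{r+3}-22$. Indeed, if $r\in\{5,6\}$, then $s\le21$ and $p\le7$, so $p^4s\le50421$. If $r\ge7$, it follows from $p^4s<(25(r+1)/8)^5/16$. Now \eqref{families}, with $i\ge1$, gives
$$
3e_j<4^{(i-1)r}(4^{r+3}-22)\le4^{ir+3}-22\le3g_j.\qedhere
$$
\end{proof}

\begin{lem}\label{twocount}
Suppose that $2$ is critical, that $\ba$ is not special, and that $\ba\ne(1,1,2,18)$. Then $e_j<g_j$ for all $j\ge2$.
\end{lem}

\begin{proof}
Let $r$ be the number of exceptions less than $a_4$. As in the escalation method of \cite{b}, we have $a_1\le r+1$ and
\begin{equation}\label{escalate}
a_{i+1}\le e_{r+1}(a_1,\dots,a_i)\qquad(i=1,2,3).
\end{equation}
The form $\langle a_1,a_2,a_3\rangle$ is anisotropic over $\q_2$, so it is not universal over $\z_2$. By Lemma \ref{obstruct}, we get $a_4<16(r+1)$, and $e_j(\ba)<16j<g_j$ for $2\le j\le r$.

First, assume that $r\ge2$. Then $s<4^{r+1}$. For $r\ge3$ this follows from $s<64(r+1)$. For $r=2$, \eqref{escalate} and Lemma \ref{binary} give $s\le3+4+9+47=63$. By Lemma \ref{two}(iii), some chain has an element strictly between $s$ and $4s$. Hence for every $i\ge1$ there is an exception $n_i$ with $4^is<3n_i+s<4^{i+1}s$. These exceptions exceed $s$, and hence $a_4$. Therefore
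$$
3e_{r+i}\le3n_i<(4^{i+1}-1)(4^{r+1}-1)<4^{r+i+2}-22,
$$
as required.

Next, assume that $r\le1$. By \eqref{escalate}, the pair $(a_1,a_2)$ is $(1,1)$, $(1,2)$, $(1,3)$, $(2,2)$ or $(2,3)$, and $a_3$ is at most $4,6,6,3$ or $4$, respectively. Seven of the resulting seventeen triples, namely
$$
(1,1,3),\ (1,2,5),\ (1,3,3),\ (1,3,4),\ (1,3,5),\ (2,2,3),\ (2,3,3),
$$
are isotropic over $\q_2$ and cannot occur. For each of the other ten, the table gives the first two exceptions, and all $a_4$ with $a_3\le a_4\le e_2(a_1,a_2,a_3)$ for which $a_1a_2a_3a_4$ is a square in $\q_2$.
$$
\begin{array}{c|c|c||c|c|c}
(a_1,a_2,a_3)&e_1,e_2&a_4&(a_1,a_2,a_3)&e_1,e_2&a_4\\ \hline
(1,1,1)&4,12&1,4,\mathbf{9}&(1,2,4)&13,29&8,\mathbf{18}\\
(1,1,2)&14,30&2,8,\mathbf{18}&(1,2,6)&4,12&\mathbf{11},12\\
(1,1,4)&3,7&4&(1,3,6)&2,12&8\\
(1,2,2)&6,14&4,\mathbf{9}&(2,2,2)&1,3&2\\
(1,2,3)&9,12&6&(2,3,4)&1,8&6
\end{array}
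$$
The quadruples whose last entry is not in bold are special or not locally universal. Apart from $(1,1,2,18)$, there remain
$$
(1,1,1,9),\quad(1,2,2,9),\quad(1,2,6,11),\quad(1,2,4,18).
$$
They have the exceptions $n=4,6,4,13$, respectively. With $N=3n+s$, the pair $(N,s)$ is $(24,12)$, $(32,14)$, $(32,20)$ or $(64,25)$. In each case $N$ lies in a chain by Lemma \ref{two}. Hence $3e_j\le4^{j-1}N-s<4^{j+2}-22$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
The proof of \cite[Theorem 3.1]{jo} shows that a sum representing $1,2,\dots,14$ contains a subsum with at most one exception. This settles $j=1$.

Let $j\ge2$. If $\ba$ is not locally universal, then $e_j<g_j$ by Lemma \ref{obstruct}, since $32<g_2$ and $25j^2<g_j$ for $j\ge3$. Otherwise, by Theorem \ref{almost}, $\ba$ has a critical prime and is not special. The theorem then follows from Lemmas \ref{oddcount} and \ref{twocount} and Theorem \ref{example}.
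\end{proof}

\section{The octagonal theorem of $(4^{j+2}-22)/3$}

For large $j$, we now remove the hypothesis of Theorem \ref{infinite}.

\begin{thm}\label{main}
There is an absolute constant $j_0$ such that the following hold for all $j\ge j_0$.
\begin{enumerate}
\item[(i)] A sum $\Phi_\ba$, of any rank, that misses fewer than $j$ of the integers $1,2,\dots,g_j$ represents every integer greater than $g_j$.
\item[(ii)] The exceptions of $\Phi_{1,1,2,18,g_j+1}$ are exactly $g_1,\dots,g_j$.
\item[(iii)] If $e_j(\ba)=g_j$, then $(a_1,a_2,a_3,a_4)=(1,1,2,18)$.
\end{enumerate}
In particular, $\gamma(j)=(4^{j+2}-22)/3$ for all $j\ge j_0$.
\end{thm}

The difficulty is that a fifth coefficient may be about as large as $g_j$, so that Lemma \ref{large} is too weak when applied to the whole sum. We need a bound that is linear in this coefficient. Put $L(s)=B(s)+36s^8$.

\begin{lem}\label{fifth}
Let $\bb$ be a locally universal quadruple with coefficient sum $s$, and let $c$ be a positive integer. Then every exception $n$ of $(\bb,c)$ satisfies $n<cL(s)$.
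\end{lem}

\begin{proof}
Put $N=3n+s+c$, and let $\Pi\le2s^4$ be the product of the critical primes of $\bb$. For each $p\mid\Pi$, one of $N$ and $N-c$ has valuation at most $v_p(c)$. Choose $z$ with $0<z\le3\Pi$ and $z\equiv1\pmod3$ such that $z\equiv0$ or $z\equiv1\pmod p$ accordingly. Then $N'=N-cz^2$ satisfies $v_p(N')\le v_p(c)$ for all $p\mid\Pi$.

If $N'>0$, then $N'$ is bad for $\bb$. Write $N'=N''w^2$, where $w$ is composed of critical primes and $N''$ is not divisible by the square of a critical prime. Then $w^2\mid c$. Also $N''$ is bad for $\bb$, so $N''\le B(s)$ by Lemma \ref{large}. Thus $N'\le cB(s)$ in every case, and $n<N\le cB(s)+9c\Pi^2\le cL(s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All the $g_i$ are even. For $i>j$, the odd number $g_i-(g_j+1)$ is therefore represented by $\Phi_{1,1,2,18}$, by Theorem \ref{example}. This proves (ii), in fact for every $j\ge1$.

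Put $L=L(2500j^4)$. Since $L=\exp(O(\log^2j))$, we can choose $j_0\ge3$ so that
\begin{equation}\label{choice}
3^jL^2<g_j\qquad\text{for all } j\ge j_0.
\end{equation}
Let $j\ge j_0$, and suppose that $n\ge g_j$ is an exception of $\ba$ preceded by fewer than $j$ exceptions. We show that $n=g_j$ and that $\ba$ begins with $1,1,2,18$. This gives (iii), and it gives (i) when applied to the least exception greater than $g_j$.

Since $\Phi_{1,1,1,1}$ is universal, we may assume that no coefficient occurs more than four times. Let $\bb$ consist of the coefficients that are at most $25j^2$, and from now on let $s$ be their sum. Then $s\le2500j^4$, so $L(s)\le L$. As $25j^2<n$, the vector $\bb$ has fewer than $j$ exceptions up to $25j^2$. By Lemma \ref{obstruct}, it is locally universal. It has the exception $n>B(s)$. Hence, by the proof of Theorem \ref{almost}, $\bb$ is a quadruple that has a critical prime, is not special, and has infinitely many exceptions.

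It now suffices to prove that
\begin{equation}\label{goal}
\text{every exception of $\bb$ less than $n$ is an exception of $\ba$.}
\end{equation}
Indeed, \eqref{goal} gives $g_j\le n\le e_j(\bb)$, and Theorem \ref{infinite} then forces $n=g_j$ and $\bb=(1,1,2,18)$.

If $\ba=\bb$ or $a_5>n$, then \eqref{goal} is clear. Assume that $c=a_5\le n$. The exceptions of $\bb$ less than $c$ are exceptions of $\ba$ less than $n$, so there are fewer than $j$ of them. By Lemma \ref{fifth} and \eqref{choice},
\begin{equation}\label{sparse}
e_j(\bb)\ge c>n/L>3^jL.
\end{equation}
Since $s^3\le L$, Lemma \ref{oddcount} shows that $2$ is the only critical prime of $\bb$. By Lemmas \ref{large} and \ref{two}(i), every bad integer of $\bb$ greater than $L$ lies in a chain, and the least element of every chain is at most $L$. If there were two chains, then each interval $(4^iL,4^{i+1}L]$ with $i\ge0$ would contain two bad integers. This would give $e_j(\bb)<4^{\lceil j/2\rceil}L\le3^jL$, contrary to \eqref{sparse}. So there is only one chain.

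The bad integer $3n+s$ exceeds $4L$. It therefore lies in this chain, and every smaller bad integer is at most $(3n+s)/4$. Hence every exception of $\bb$ less than $n$ is less than $n/4$. Now $n-c\ge0$ is not represented by $\Phi_\bb$, since otherwise $\Phi_\ba$ would represent $n$. Thus $n-c<n/4$, that is, $c>3n/4$. So all exceptions of $\bb$ less than $n$ are less than $c$, and \eqref{goal} follows.
\end{proof}

\begin{rmk}\label{open}
The only ineffective ingredient above is Siegel's bound \eqref{siegel}, which is used only for ternary sums. The recently announced exclusion of Landau--Siegel zeros (\cite{oa}, see also \cite{kerr}) gives $L(1,\chi)\gg1/\log q$ for quadratic characters of conductor $q$, with an effective constant (see \cite{gr}). With this in place of \eqref{siegel}, the constant $j_0$ is effectively computable. None of our theorems depends on these preprints.

Since $\gamma(1)=60>g_1$, the best possible statement would be that $\gamma(j)=g_j$ for all $j\ge2$. We have not proved this. For $2\le j<j_0$, Theorems \ref{example} and \ref{main} give $g_j\le\gamma(j)\le g_{j_0}$, and Theorem \ref{infinite} shows that any sum with $e_j>g_j$ is almost universal.
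\end{rmk}

\begin{thebibliography}{99}

\bibitem{bar} M. Barowsky, W. Damron, A. Mejia, F. Saia, N. Schock and K. Thompson, {\it Classically integral quadratic forms excepting at most two values}, Proc. Amer. Math. Soc. {\bf 146} (2018), 3661--3677.

\bibitem{b} M. Bhargava, {\it On the Conway--Schneeberger fifteen theorem}, Contemp. Math. {\bf 272} (2000), 27--37.

\bibitem{bl} V. Blomer, {\it Uniform bounds for Fourier coefficients of theta-series with arithmetic applications}, Acta Arith. {\bf 114} (2004), 1--21.

\bibitem{bo} J. Bochnak and B.-K. Oh, {\it Almost-universal quadratic forms: an effective solution of a problem of Ramanujan}, Duke Math. J. {\bf 147} (2009), 131--156.

\bibitem{co} W. K. Chan and B.-K. Oh, {\it On the exceptional sets of integral quadratic forms}, arXiv:2003.11322.

\bibitem{gr} A. Granville, {\it Consequences of ``No Siegel zeros''}, arXiv:2611.40179.

\bibitem{hk} A. Haensch and B. Kane, {\it Almost universal ternary sums of polygonal numbers}, arXiv:1607.06573.

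\bibitem{jones} B. W. Jones, {\it Representation by positive ternary quadratic forms}, Ph.D. thesis, University of Chicago, 1928.

\bibitem{ju} J. Ju, {\it Almost universal sums of triangular numbers with one exception}, arXiv:2201.04355.

\bibitem{jk} J. Ju and M. Kim, {\it Tight universal octagonal forms}, arXiv:2202.09304.

\bibitem{jo} J. Ju and B.-K. Oh, {\it Universal sums of generalized octagonal numbers}, J. Number Theory {\bf 190} (2018), 292--302; arXiv:1704.08826.

\bibitem{jo2} J. Ju and B.-K. Oh, {\it Universal mixed sums of generalized $4$- and $8$-gonal numbers}, arXiv:1809.03673.

\bibitem{kerr} B. Kerr, {\it A simpler proof that there are no Landau--Siegel zeros}, arXiv:2610.21099.

\bibitem{kp} B. M. Kim and D. Park, {\it A finiteness theorem for universal $m$-gonal forms}, Bull. Lond. Math. Soc. {\bf 57} (2025); arXiv:2011.02650.

\bibitem{ki} Y. Kitaoka, {\it Arithmetic of quadratic forms}, Cambridge University Press, 1993.

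\bibitem{kl} H. D. Kloosterman, {\it On the representation of numbers in the form $ax^2+by^2+cz^2+dt^2$}, Acta Math. {\bf 49} (1926), 407--464.

\bibitem{mm} S. H. Man and A. Mehta, {\it Almost universal weighted ternary sums of polygonal numbers}, arXiv:1710.06023.

\bibitem{om} O. T. O'Meara, {\it Introduction to quadratic forms}, Springer, 1963.

\bibitem{oa} OpenAI, {\it Uniform exclusion of Landau--Siegel zeros}, preprint, 2026, github.com/openai/math.

\bibitem{sy} R. Schulze-Pillot and A. Yenirce, {\it Petersson products of bases of spaces of cusp forms and estimates for Fourier coefficients}, Int. J. Number Theory {\bf 14} (2018); arXiv:1602.01803.

\bibitem{sun} Z.-W. Sun, {\it A result similar to Lagrange's theorem}, J. Number Theory {\bf 162} (2016), 190--211.

\end{thebibliography}

\end{document}
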